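\documentclass{epl2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\en}{\end{equation}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dperp}{{\det}_{\perp}}

\title{Eigenvectors under a generic perturbation: the complete distribution at the localisation transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Eigenvectors at the localisation transition}
\institute{}

\abstract{
We study a random diagonal matrix $H_0$ perturbed by a matrix $V$ from the Gaussian Orthogonal or Unitary Ensemble (GOE or GUE) at the localisation transition of the Rosenzweig-Porter model. We derive the limiting joint distribution of all components of an eigenvector. It is the distribution of the excursion lengths of a Brownian bridge with a given local time, multiplied by a weight that depends only on the symmetry class. For the GOE the weight is the mean modulus of a Gaussian spanning-tree polynomial. For the GUE it is an explicit series, and the generating functional of the eigenvector reduces to one contour integral. This gives, in particular, the full distribution of the inverse participation ratio at any coupling.
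}

\begin{document}
\maketitle

\section{Introduction}

The character of the eigenvectors of
\be
H=H_0+V
\en
is decided by the ratio of the matrix elements of $V$ to the level spacing of $H_0$. If this ratio is small, an eigenvector stays close to one unperturbed state. If it is large, the eigenvector spreads over many states and self-consistent methods apply. In between, each eigenvector is shared among a few states in strongly fluctuating proportions, and there is no small parameter.

Here we solve the intermediate problem for a generic perturbation. We take $H_0=\mathrm{diag}(d_1,\dots,d_N)$ and draw $V$ from the density proportional to $e^{-\beta\Tr V^2/4}$, with $\beta=1$ for the GOE and $\beta=2$ for the GUE. Thus $\avg{|V_{ij}|^2}=1$ for $i\neq j$. Independent $d_i$ of order $N^{\gamma/2}$ give the Rosenzweig-Porter model \cite{RP}, whose eigenvectors are fractal for $1<\gamma<2$ and localised for $\gamma>2$ \cite{Kravtsov}. Truong and Ossipov \cite{TO} calculated the averages of $I_q=\sum_i|\psi_i|^{2q}$ for the GUE by the supersymmetry method. In the fractal phase, at the band centre and for Gaussian $d_i$ of variance $N^\gamma$, they found
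\be\label{TO}
\avg{I_q}\approx q\,(2q-3)!!\,\left(\pi N^{2-\gamma}\right)^{1-q}.
\en
Their saddle-point approximation requires $N^{2-\gamma}\gg1$.

The fractal phase is by now well understood. The Breit-Wigner profile and the distribution of one component were obtained in Refs.~\cite{FVB,BS}. Non-ergodic delocalisation and Gaussian fluctuations were proved in Refs.~\cite{SW,Benigni}, and bounds on the eigenvectors for arbitrary $H_0$, up to factors $N^\epsilon$, in Ref.~\cite{CEH}. The closest work is that of Fyodorov, Shcherbina and Shcherbina \cite{FSS}. They wrote down the exact density of an eigenvector for the GUE and analysed it by the saddle-point method for $1<\gamma<2$, proving that $I_q$ is self-averaging and finding the statistics of the extreme components. At the transition $\gamma=2$ the two-level correlation function of the unitary model has long been known \cite{KS}, but these works do not determine the distribution of an eigenvector there.

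We find this distribution for both symmetry classes, for any Lipschitz disorder density with finite variance, and at any energy where that density is positive. We first bring the exact density for non-random $H_0$ to a form suited to disorder averaging. We then average it and identify a universal weight $W_\beta$. Finally we take the limit $N\to\infty$ at $\gamma=2$. The main results are the limit law \eqref{main}, the weights \eqref{W2} and \eqref{W1}, and the generating functional \eqref{G}. Eq.~\eqref{TO} reappears as the strong-coupling asymptotics of a first moment.

\section{The model with non-random $H_0$}

Let $x_i=|\psi_i|^2$ be the intensities of a normalised eigenvector. The phases (signs for $\beta=1$) of its components are uniform and independent of $x$, so it is enough to study
\be
\cN_E[F]=\Big\langle\sum_{n=1}^N\delta(E-E_n)\,F(x^{(n)})\Big\rangle ,
\en
where $E_n$ are the eigenvalues. The average of $F$ over the eigenvectors at energy $E$ is $\cN_E[F]/\cN_E[1]$.

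We start from the Kac-Rice density of an eigenpair, given for $\beta=2$ in Ref.~\cite{FSS}. We recall its derivation because we need $\beta=1$ and the exact constant. Put $a_i=d_i-E$ and $A=\mathrm{diag}(a_i)$, and denote by $\dperp$ the determinant of a matrix compressed to the orthogonal complement of $\psi$. In a basis whose first vector is $\psi$, the equation $(A+V)\psi=0$ fixes the first column of $V$. Its diagonal element is $-\sum x_ia_i$, and the squared norm of the rest is $\sum x_ia_i^2-(\sum x_ia_i)^2$. The remaining block of $V$ is independent of this column.

The Jacobian of the change from the column to $E$ and the direction of $\psi$ is $|\dperp(A+V)|^\beta$. After integration over the phases, the volume element of the directions is $\pi^{\beta(N-1)/2}\Gamma(\beta/2)^{1-N}\prod x_i^{\beta/2-1}Dx$, where $Dx=\delta(1-\sum x_i)\prod dx_i$. Hence
\be\label{KR}
\cN_E[F]=\sqrt{\frac{\beta}{4\pi}}\,\kappa^{N-1}\!\int\! Dx\,F(x)\prod_i x_i^{\frac\beta2-1}\,
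e^{-\frac\beta2\sum x_ia_i^2+\frac\beta4(\sum x_ia_i)^2}\avg{|\dperp(A+V)|^\beta},
\en
with $\kappa=(\beta/2)^{\beta/2}/\Gamma(\beta/2)$ and $\psi_i=\sqrt{x_i}$. For $H_0=0$ only the factor $\prod x_i^{\beta/2-1}$ depends on $x$, and we recover the uniform distribution of $\psi$.

As in Ref.~\cite{FSS}, we decouple the square in the exponent. If $u$ is Gaussian with zero mean and variance $1/\beta$, and $b_i=a_i-u$, then
\be\label{HS}
e^{-\frac\beta2\sum x_ia_i^2+\frac\beta4(\sum x_ia_i)^2}=\sqrt2\,\avg{e^{-\frac\beta2\sum x_ib_i^2}}_u .
\en
Instead of looking for a saddle point, we extract the factor $\prod|b_i|^\beta$ from the determinant. It completes each site factor to
\be
P(x|b)=\kappa\,|b|^\beta x^{\frac\beta2-1}e^{-\beta xb^2/2},
\en
which is the probability density of the perturbative intensity $|V_{12}|^2/b^2$. We obtain
\be\label{exact1}
\cN_E[F]=\frac{m_\beta}{\avg{|V_{12}|}}\Big\langle\int Dx\,F(x)\prod_iP(x_i|b_i)\,|Y|^\beta\Big\rangle_{u,V},
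\qquad Y=\frac{\dperp(A+V)}{\prod_ib_i},
\en
where $m_\beta=\avg{|u|^\beta}$, that is, $m_1=\sqrt{2/\pi}$ and $m_2=1/2$.

The quantity $Y$ is linear in each $z_i=1/b_i$. Writing $\dperp$ as a bordered determinant and expanding in its diagonal elements $b_i$, we find
\be\label{Y}
Y=\sum_{S}D_S\prod_{i\in S}z_i,\qquad
D_S=-\det\begin{pmatrix}u+V_S&\psi_S\\ \psi_S^T&0\end{pmatrix}.
\en
Here $S$ runs over the sets of sites, $V_S$ and $\psi_S$ are the restrictions to $S$, and $D_\emptyset=0$. Below, $s$ denotes the number of elements of $S$. By rotational invariance, at fixed $u$,
\be\label{DS}
D_S\ \text{is distributed as}\ \Big(\sum_{i\in S}x_i\Big)\det\big(u+V^{(s-1)}\big),
\en
where $V^{(n)}$ is an $n\times n$ matrix from the same ensemble as $V$.

\section{The model with random $H_0$}

Let the $d_i$ be independent with density $\rho_0$. At fixed $u$ the pairs $(b_i,x_i)$ then enter Eq.~\eqref{exact1} as independent random variables. The density of $x_i$ is
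\be\label{w}
w(x)=\int db\,\rho_0(E+u+b)P(x|b),
\en
and, given $x_i$, the density of $b_i$ is proportional to
\be\label{cond}
\rho_0(E+u+b)\,|b|^\beta e^{-\beta x_ib^2/2}.
\en
Therefore, for any $N$,
\be\label{exact2}
\cN_E[F]=\frac{m_\beta}{\avg{|V_{12}|}}\Big\langle\int Dx\,F(x)\prod_iw(x_i)\avg{|Y|^\beta}_{z,V}\Big\rangle_u .
\en

Suppose for a moment that $\rho_0$ is replaced by a constant. Since $\int db\,P(x|b)=\avg{|V_{12}|}x^{-3/2}$, the function $w$ becomes a pure power. The constant drops out of the law \eqref{cond}, and $z_i/\sqrt{x_i}$ become identically distributed symmetric variables. For this choice of $z_i$ we define
\be\label{W}
W_\beta(x)=m_\beta\avg{|Y|^\beta}_{z,V,u},
\en
a function with no free parameters.

We need $W_\beta$ for infinite sequences $x$, and we also need to control $Y$ when $\rho_0$ is not constant. One estimate serves both purposes. Let $\|\cdot\|_r=\avg{|\cdot|^r}^{1/r}$, with the average taken over $z$ and $V$ at fixed $u$ and $x$. The letter $K$ denotes constants independent of $N$, $u$, $x$ and $k$. Assume that $\sum x_i\le1$ and that the $z_i$ are independent, with
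\be\label{hyp}
\mu_i=\avg{z_i},\qquad \sum_i|\mu_i|\le K,\qquad \|z_i\|_{\beta+1/2}\le K\xi_i^{1/2}
\en
for some numbers $\xi_i$. Put $M_k=\sum_{i>k}\xi_i^{2/3}$ and $M=M_0$. Let $Y_k$ be obtained from $Y$ by replacing $z_i$ with $\mu_i$ for all $i>k$. We claim that
\be\label{bound}
\|Y-Y_k\|_\beta\le Ke^{u^2/4+KM^3}M_k^{3/4},\qquad \|Y\|_\beta\le Ke^{u^2/4+KM^3}.
\en

To prove this, we bound the determinant in Eq.~\eqref{DS} by the product of the norms of its rows and apply H\"older's inequality. This gives $\|\det(u+V^{(n)})\|_4\le[K(n+u^2)]^{n/2}$. Since $(n+u^2)^n\le2^nn!\,e^{(n+u^2)/2}$, we have $\|D_S\|_4\le e^{u^2/4}K^s\sqrt{s!}$. In terms of the centred variables $\zeta_i=z_i-\mu_i$,
\be
Y=\sum_S\tilde D_S\prod_{i\in S}\zeta_i,\qquad
\tilde D_S=\sum_{U\cap S=\emptyset}D_{S\cup U}\prod_{i\in U}\mu_i,
\en
and $Y_k$ is the part of the first sum with $S\subset\{1,\dots,k\}$. The sum of $\prod_{i\in U}|\mu_i|$ over the sets of size $t$ is at most $K^t/t!$, and $(s+t)!\le2^{s+t}s!\,t!$. Thus $\|\tilde D_S\|_4\le e^{u^2/4}K^{s+1}\sqrt{s!}$. In particular, $\|Y_k\|_{\beta+1/2}$ is bounded uniformly in $N$ when $k$ and $u$ are fixed and $M$ is bounded.

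Take $r=3/2$ for $\beta=1$ and $r=2$ for $\beta=2$. The elementary inequality $|1+y|^r\le1+ry+2|y|^r$ implies $\avg{|a+b\zeta|^r}\le|a|^r+2|b|^r\avg{|\zeta|^r}$ for a centred $\zeta$ and real $a$, $b$. This is the von Bahr-Esseen bound \cite{vBE}. Applying it to one $\zeta_i$ after another, we get
\be
\|Y-Y_k\|_r^r\le e^{ru^2/4}\sum_{s\ge1}K^s(s!)^{r/2}\sum_{\substack{|S|=s\\ S\not\subset\{1,\dots,k\}}}\prod_{i\in S}\xi_i^{r/2}.
\en
Because $3r/4\ge1$, the inner sum is at most
\be
\Big(\sum_S\prod_{i\in S}\xi_i^{2/3}\Big)^{3r/4}\le\left(\frac{M_kM^{s-1}}{(s-1)!}\right)^{3r/4}.
\en
The remaining series is bounded by $\sum_nK^{n+1}(M^{3n}/n!)^{r/4}\le Ke^{KM^3}$. This proves the first inequality in Eq.~\eqref{bound}. The second follows by taking $k=0$, since $Y_0=\tilde D_\emptyset$.

For constant $\rho_0$ we have $\mu_i=0$ and can take $\xi_i=x_i$. The estimate then shows that the series \eqref{Y} converges in $\|\cdot\|_\beta$ whenever $\sum x_i^{2/3}<\infty$, so $W_\beta$ is defined for all such sequences. It also shows that $W_\beta$ is continuous in the metric $\sum|x_i-x_i'|^{2/3}$. Averaging $Y$ over $z_2,z_3,\dots$ leaves $z_1x_1$, and Jensen's inequality gives
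\be\label{pos}
W_\beta(x)\ge x_1^{3\beta/2}.
\en

For $\beta=2$ the weight can be calculated explicitly. The terms of Eq.~\eqref{Y} are orthogonal because the $z_i$ are symmetric, and $\avg{z_i^2}=2x_i$. For the average of $D_S^2$ we use the duality formula \cite{Desrosiers}
\be
\avg{\det(u+V^{(n)})^2}_V=\avg{\left[(u+\ii Q_+)(u+\ii Q_-)\right]^n}_Q,
\en
where $Q_\pm=Q_0\pm R$ are the eigenvalues of a $2\times2$ GUE matrix. Here $Q_0$ is Gaussian with variance $1/2$, and $2R^2$ is an independent $\chi^2$ variable with three degrees of freedom. The square bracket equals $(u+\ii Q_0)^2+R^2$. As $u$ also has variance $1/2$, all positive powers of $u+\ii Q_0$ average to zero. What remains is $\avg{R^{2n}}=(2n+1)!!/2^n$, so that
\be\label{W2}
W_2(x)=\sum_{S}(2s-1)!!\,\Big(\sum_{i\in S}x_i\Big)^2\prod_{i\in S}x_i .
\en

For $\beta=1$, consider first $k$ intensities with unit sum. The factors $|b_i|$ in Eq.~\eqref{cond} cancel the denominator of $Y$. Hence $W_1=m_1^{1-k}\prod\sqrt{x_i}\,\avg{|\dperp(A+V)|}$, where the $a_i$ are now centred Gaussian variables with covariance $\delta_{ij}/x_i+1$. We may realise them as $a_i=-(V\psi)_i/\psi_i$, since $V\psi$ has covariance $1+\psi\psi^T$ and is independent of the compression of $V$. This trades the potential for the eigenvector, in the spirit of Ref.~\cite{KSou}.

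Now $(A+V)\psi=0$, and the adjugate of $A+V$ is $\dperp(A+V)\,\psi\psi^T$. The matrix $\psi_i(A+V)_{ij}\psi_j$ has zero row sums, so it is a graph Laplacian up to a sign. Kirchhoff's matrix-tree theorem gives
\be\label{W1}
W_1(x_1,\dots,x_k)=\left(\frac\pi2\right)^{\frac{k-1}2}
\Big\langle\Big|\sum_{\mathcal T}\prod_{(ij)\in\mathcal T}V_{ij}\prod_{i=1}^kx_i^{(n_i-1)/2}\Big|\Big\rangle .
\en
The sum is over all trees $\mathcal T$ on the $k$ sites, and $n_i$ is the degree of site $i$ in $\mathcal T$. By continuity, $W_1$ of an infinite sequence is the limit of this expression over its normalised truncations.

Both weights equal $1$ on one or two sites, but they differ on three. Eq.~\eqref{W2} gives $W_2=1+3x_1x_2x_3$, which is $10/9$ at $x_i=1/3$. At the same point the tree polynomial is a quadratic form with eigenvalues $(1,-\frac12,-\frac12)/\sqrt3$ and mean modulus $2/3$, so $W_1=\pi/3$.

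\section{The Rosenzweig-Porter model}

The transition $\gamma=2$ corresponds to $\rho_0(d)=\rho(d/N)/N$ and $E=N\varepsilon$. We assume that $\rho$ is a Lipschitz continuous probability density with finite variance and that $\nu=\rho(\varepsilon)>0$. Thus $\nu$ is the ratio of the root-mean-square matrix element to the local level spacing of $H_0$. It is convenient to put
\be
c=\nu\avg{|V_{12}|},\qquad \ell=\sqrt{2\pi}\,c,
\en
so that $\ell=2\nu$ for the GOE and $\ell=\pi\nu/\sqrt2$ for the GUE. By shifting $\rho$ we may set $\varepsilon=0$. We order the intensities as $x_1\ge x_2\ge\dots$ and pad them with zeros. We take $F$ bounded and continuous in the metric $\sum|x_i-x_i'|^\alpha$ for some $\alpha\in(\frac12,1]$.

The limit will be expressed through a Poisson process $y$ on $(0,\infty)$ with intensity $c\,y^{-3/2}dy$. The sum $T$ of its points has the Laplace transform $e^{-\ell\sqrt{2p}}$ and the density $f(T)=c\,T^{-3/2}e^{-\ell^2/2T}$. Singling out the largest point by the Mecke formula \cite{LP}, one can write the average conditioned on $T$ as \cite{Perman}
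\be\label{ref}
f(T)\avg{G}_{\ell,T}=\avg{c\,x_1^{-3/2}\,G(x_1,y)\,\theta(x_1-\max y)}_y,\qquad x_1=T-\sum y_i,
\en
where $\theta$ is the step function. We write $\avg{G}_\ell$ when $T=1$. This is the law of the ordered excursion lengths of a standard Brownian bridge with local time $\ell$ at zero \cite{Pitman}.

We now take the limit $N\to\infty$ in Eq.~\eqref{exact2} in four steps.

(i) \emph{Large $u$.} Choose $\delta>0$ such that $\rho\ge\nu/2$ on $[-2\delta,2\delta]$. With $B=A+V$, interlacing and Hadamard's inequality give
\be
|\dperp B|^\beta\le\det(1+B^2)\le\prod_i(1+2a_i^2+2\Tr V^2).
\en
The average of the last product is at most $(KN)^{2N}$. By Eqs.~\eqref{KR} and \eqref{HS}, the region $|u|>\delta N$ therefore contributes at most $(KN)^{2N}e^{-\beta\delta^2N^2/2}\to0$. From now on $|u|\le\delta N$.

(ii) \emph{Moments of $z_i$.} Omit the common factor $1/N$ in Eq.~\eqref{cond} and let $r=\beta+1/2$. For $x_i\ge N^{-2}$, the interval $|b|<\delta N$ shows that the normalising integral is at least $K^{-1}x_i^{-(\beta+1)/2}$. The integral with the extra factor $|b|^{-r}$ is at most $Kx_i^{-(\beta+1-r)/2}$. The integral with the extra factor $1/b$ is at most $KN^{-1}x_i^{-(\beta+1)/2}$ in modulus, as one sees by pairing $b$ with $-b$ and using the Lipschitz condition. For $x_i<N^{-2}$, the first two bounds become $K^{-1}N^{\beta+1}$ and $KN^{\beta+1-r}$, and we use $|\mu_i|\le\|z_i\|_r$. In both cases
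\be
|\mu_i|\le K/N,\qquad \|z_i\|_{\beta+1/2}\le K(x_i+N^{-2})^{1/2}.
\en
Thus Eqs.~\eqref{hyp} and \eqref{bound} hold with $\xi_i=x_i+N^{-2}$.

(iii) \emph{The limit of $\avg{|Y|^\beta}$.} Fix $u$. Suppose that the intensities converge in the metric $\sum|x_i-x_i'|^{2/3}$ to a positive sequence $x$, and that $\sum\mu_i\to h$. Then $M$ is bounded, and $M_k\to0$ if first $N\to\infty$ and then $k\to\infty$. By Eq.~\eqref{bound} it is enough to find the limit of $Y_k$ at fixed $k$.

Let $Z=\mathrm{diag}(\mu_i)_{i>k}$, and let $V'$ be the block of $V$ on the sites $i>k$. We eliminate these sites from the bordered determinant by the Schur complement formula. This produces the factor $\det[1+Z(u+V')]$ and a correction to the remaining $(k+1)\times(k+1)$ matrix.

With probability tending to one, $Z(u+V')$ has operator norm $O(N^{-1/2})$. Hence
\be
\ln\det[1+Z(u+V')]=\Tr Z(u+V')-\tfrac12\Tr[Z(u+V')]^2+O(N^{-1/2})\to uh-\frac{h^2}2
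\en
in probability. Here we used $\sum\mu_iV_{ii}\to0$ and $\sum\mu_i\mu_j|V_{ij}|^2\to h^2$.

The correction involves $X=[1+Z(u+V')]^{-1}Z$, which equals $Z+O(N^{-3/2})$ in operator norm and is independent of the first $k$ rows of $V$. For $i,j\le k$, the sum $\sum_{m,n>k}V_{im}X_{mn}V_{nj}$ equals $\delta_{ij}\Tr X$ up to fluctuations of order $N^{-1/2}$, so it tends to $h\delta_{ij}$. The corrections containing $\psi$ are $O(1/N)$. In the limit, the Schur complement is therefore the bordered matrix of the first $k$ sites with $u$ replaced by $u-h$.

The laws \eqref{cond} of $b_1,\dots,b_k$ converge to those for constant $\rho_0$. The bound on $\|Y_k\|_{\beta+1/2}$ turns convergence in distribution into convergence of the $\beta$th moment. Thus
\be\label{shift}
\avg{|Y|^\beta}_{z,V}\to e^{\beta(uh-h^2/2)}\,\Phi(x,u-h),
\en
where $\Phi(x,u)$ denotes $\avg{|Y|^\beta}_{z,V}$ for constant $\rho_0$. The prefactor turns the Gaussian weight $e^{-\beta u^2/2}$ into $e^{-\beta(u-h)^2/2}$. Provided that $h$ does not depend on $u$, the average of the right-hand side over $u$ is $W_\beta(x)/m_\beta$, whatever the value of $h$.

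(iv) \emph{The average over $x$.} For any symmetric function $G$,
\be\label{largest}
\int Dx\,G\prod_iw(x_i)=\avg{Nw(x_1)\,G(x_1,y)\,\theta(x_1-\max y)}_y,\qquad x_1=1-\sum y_i,
\en
where $y_1,\dots,y_{N-1}$ are independent with density $w$. By Eq.~\eqref{w}, $Nw(x)\le Kx^{-3/2}$. At fixed $u$, moreover, $Nw(x)\to c\,x^{-3/2}$ locally uniformly. The points $y_i$ therefore converge to the Poisson process introduced above. The expected sum of $y_i^\alpha$ over the points below $y_0$ is $O(y_0^{\alpha-1/2})$, so the ordered sequence converges in distribution in each of the metrics with $\alpha>1/2$.

The $\mu_i$ attached to the $y_i$ are independent and of order $1/N$. Their sum has variance $O(1/N)$ and mean
\be
\frac{N-1}{N}\;\mathrm{P}\!\!\int\frac{dt}{t}\,\rho\Big(t+\frac uN\Big)\to h=\mathrm{P}\!\!\int\frac{dt}{t}\,\rho(t),
\en
where P denotes the principal value. This limit is independent of $u$. By Skorokhod's representation theorem we may thus assume that the hypotheses of step (iii) hold almost surely. The step function in Eq.~\eqref{largest} converges as well, since the limiting variable $\sum y_i+\max y$ has no atoms.

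It remains to justify exchanging the limit and the averages. From $1=\sum x_i\le x_1^{1/3}M$ we get $Nw(x_1)\le KM^{9/2}$. With $G=F\avg{|Y|^\beta}_{z,V}$, the integrand in Eq.~\eqref{largest} is then at most $Ke^{\beta u^2/4+KM^3}$, where $M\le2+\sum y_i^{2/3}$. For any $L>1$, put $\chi(t)=Lt^{2/3}-t$ and apply Markov's inequality to $\exp\sum\chi(ny_i)$:
\be
\mathrm{Prob}\Big(\sum y_i^{2/3}>n^{1/3},\ \sum y_i\le1\Big)
\le\exp\Big[-(L-1)n+K\sqrt n\int_0^{L^3}\frac{e^{\chi(t)}-1}{t^{3/2}}\,dt\Big].
\en
The integral is finite and $L$ is arbitrary. Hence, on the event $\sum y_i\le1$, all exponential moments of $M^3$ are bounded uniformly in $N$ and $u$. This gives uniform integrability in $y$. The factor $e^{\beta u^2/4}$ is integrable against the Gaussian weight of $u$, which gives dominated convergence in $u$.

Combining Eqs.~\eqref{exact2}, \eqref{ref}, \eqref{shift} and \eqref{largest}, we obtain
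\be
\cN_E[F]\to\nu\,e^{-\ell^2/2}\avg{W_\beta F}_\ell .
\en
To fix the normalisation, apply this result to a density $\rho$ that equals $\nu$ on an interval $J$. The integral of $\cN_{N\varepsilon}[1]$ over $\varepsilon\in J$ is the mean fraction of the eigenvalues of $H/N$ in $J$. It tends to $\nu|J|$, because the norm of $V/N$ tends to zero. Wegner's estimate \cite{Wegner} states that $\cN_E[1]\le N\sup\rho_0=\sup\rho$, so the limit can be taken under the integral. Hence $\avg{W_\beta}_\ell=e^{\ell^2/2}$ for every $\ell>0$. We conclude that, under the assumptions stated at the beginning of this section,
\be\label{main}
\boxed{\ \lim_{N\to\infty}\frac{\cN_E[F]}{\cN_E[1]}=e^{-\ell^2/2}\avg{W_\beta(x)\,F(x)}_\ell,\qquad\beta=1,2.\ }
\en

The energy, the disorder density and the coupling enter only through $\ell$, and the symmetry class only through $W_\beta$. Eq.~\eqref{main} gives the joint limiting distribution of the largest intensities and of all $I_q$ with $q>1/2$.

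By Eq.~\eqref{pos} the weight is positive, so the limit law has the same almost sure properties as the Brownian excursions. The Poisson process has about $2c/\sqrt x$ points above a small level $x$. In both symmetry classes, therefore,
\be
k^2x_k\to\frac{2\ell^2}{\pi}\quad\text{as }k\to\infty,\ \text{with probability one.}
\en
Thus $\ell$ can be read off a single eigenvector, and $I_q$ is finite precisely for $q>1/2$. A tail of the same type occurs for a rank-one perturbation \cite{ASW}. On the other hand, $x_1$ ranges over the whole interval $(0,1)$, and $x_1^q\le I_q\le x_1^{q-1}$ for $q>1$. So $I_q$ is not self-averaging, in contrast with the fractal phase \cite{FSS}.

For the GUE the average in Eq.~\eqref{main} can be carried out. The law of $x$ is determined by the generating functional $\cG[\varphi]$, the limiting average of $\prod_i\varphi(x_i)$. We take $\varphi$ continuous apart from finitely many jumps, with $|\varphi|\le1$ and $|1-\varphi(x)|\le Kx^\alpha$ for some $\alpha>1/2$. The product is then almost surely continuous, which suffices for Eq.~\eqref{main}. Define
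\be\label{Lambda}
\Lambda(p)=c\int_0^\infty\frac{dx}{x^{3/2}}\left[1-\varphi(x)e^{-px}\right],\qquad
\Lambda'(p)=c\int_0^\infty\frac{dx}{x^{1/2}}\,\varphi(x)e^{-px}.
\en

We have $\cG=\Psi(1)/c$, where $\Psi(T)=f(T)\avg{W_2\prod\varphi(x_i)}_{\ell,T}$ and $W_2$ is given by Eq.~\eqref{W2} for every $T$. The function $\Psi$ is continuous, by Eq.~\eqref{ref} and the bounds of step (iv). Its Laplace transform is an unconstrained Poisson average. By the Mecke formula, the sets $S$ of size $s$ contribute $e^{-\Lambda}(2s-1)!!\,\partial_p^2(\Lambda')^s/s!$, where the two derivatives generate $(\sum_{i\in S}x_i)^2$. For $\mathrm{Re}\,p>2\ell^2$ we have $|\Lambda'|\le\ell/\sqrt{2\,\mathrm{Re}\,p}<1/2$, and the series converges absolutely:
\be
\int_0^\infty dT\,e^{-pT}\Psi(T)=e^{-\Lambda}\,\partial_p^2\,(1-2\Lambda')^{-1/2}.
\en

On a vertical line $\Lambda-\ell\sqrt{2p}$ is bounded, so the inversion integral converges absolutely. At $T=1$, two integrations by parts replace $\partial_p^2$ with the factor $(1-\Lambda')^2-\Lambda''$. Since $-\Lambda''(1-2\Lambda')^{-1/2}=\partial_p(1-2\Lambda')^{1/2}$, one more integration by parts removes $\Lambda''$. The result is
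\be\label{G}
\boxed{\ \cG[\varphi]=\frac{\sqrt{2\pi}}{\ell}\int\frac{dp}{2\pi\ii}\;e^{p-\Lambda(p)}\,
\frac{\Lambda'(p)\,[1-\Lambda'(p)]}{\sqrt{1-2\Lambda'(p)}},\ }
\en
where the integral runs along any vertical line with $\mathrm{Re}\,p>2\ell^2$.

As a check, take $\varphi=1$, so that $\Lambda=\ell\sqrt{2p}$. The substitution $t=p-\ell\sqrt{2p}$ reduces Eq.~\eqref{G} to $\sqrt{2\pi}\int\frac{dt}{2\pi\ii}\,e^t(2t)^{-1/2}=1$. This confirms the normalisation independently of Wegner's estimate.

Different choices of $\varphi$ give different observables. For $\varphi=\theta(x_*-x)$, Eq.~\eqref{G} is the probability that the largest intensity is below $x_*$, with
\be
\Lambda(p)=\ell\sqrt{2p}\;\mathrm{erf}\sqrt{px_*}+\frac{2c}{\sqrt{x_*}}\,e^{-px_*}.
\en
For $\varphi=e^{-\tau x^q}$, it is the Laplace transform of the full distribution of $I_q$. For $q>1$ the first $n$ moments of $I_q$ follow from the truncated expansion
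\be\label{series}
-\Lambda(p)=c\sum_{j=0}^n\frac{(-\tau)^j}{j!}\,\Gamma\Big(jq-\frac12\Big)\,p^{\frac12-jq}+O(\tau^{n+1}).
\en

We examine these moments at weak and at strong coupling. For $\ell\to0$ we bend the contour around the negative axis and expand in $\Lambda$. After an integration by parts,
\be
\cG=\frac1c\int\frac{dp}{2\pi\ii}\,e^p\Big(-\Lambda+\frac{\Lambda^2}2\Big)+O(\ell^2).
\en
Using $\int\frac{dp}{2\pi\ii}\,e^pp^{-a}=1/\Gamma(a)$, we find
\be
\avg{I_q}=1-\sqrt2\,\ell\,\frac{\Gamma(q-1/2)}{\Gamma(q-1)}+O(\ell^2),\qquad
\mathrm{var}\,I_2=\sqrt{\frac{\pi}{32}}\,\ell+O(\ell^2).
\en
The ratio of gamma functions is the one familiar from the approximation of isolated two-level resonances \cite{ME}.

For $\ell\to\infty$ we consider $q=2$ and put $p=2\ell^2v^2$ and $\tau=-16\ell^4\eta$. The truncated series \eqref{series} becomes
\be
\Lambda=2\ell^2\Big(v-\eta v^{-3}-\frac{15}2\eta^2v^{-7}-\dots\Big).
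\en
For small complex $\eta$, the branch point $\Lambda'=1/2$ lies at $v_*=1+3\eta+\frac{33}2\eta^2+\dots$. We move the contour to the line $\mathrm{Re}\,v=3/4$, together with a loop around the cut ending at $v_*$. The line is exponentially subdominant, and the end point of the cut gives
\be
\ln\cG=(p-\Lambda)\big|_{v_*}+O(1)=2\ell^2\left(4\eta+24\eta^2+\dots\right)+O(1).
\en
The error term is analytic in $\eta$ and uniformly bounded near $\eta=0$, so this expansion may be differentiated. Hence
\be\label{strong}
\avg{I_2}\simeq\frac1{2\ell^2},\qquad \mathrm{var}\,I_2\simeq\frac{3}{8\ell^6},
\en
and the $n$th cumulant of $I_2$ is $O(\ell^{2-4n})$. The inverse participation ratio thus becomes Gaussian, with relative variance $3/(2\ell^2)$. This shows how self-averaging sets in on the way to the fractal phase.

For general $q>1$, the same calculation to first order in $\tau$ gives
\be
\avg{I_q}\simeq\frac{q\,\Gamma(q-1/2)}{\sqrt\pi}\,(2\ell^2)^{1-q}.
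\en
For Gaussian $d_i$ of variance $N^\gamma$ at the band centre, the definition of $\ell$ reads $4\ell^2=\pi N^{2-\gamma}$. With this substitution we recover Eq.~\eqref{TO}, including its constant.

\section{Conclusions}

We have determined the joint distribution of all components of an eigenvector at the localisation transition of the Rosenzweig-Porter model. For both the GOE and the GUE it is the law of the excursion lengths of a Brownian bridge with local time $\ell$, reweighted by a function $W_\beta$ that contains no parameters. The dependence on the disorder, the energy and the coupling reduces to the single number $\ell$.

For the GUE, the contour integral \eqref{G} gives the full distributions of the inverse participation ratios and of the largest component. Its two limits connect isolated resonances with the earlier results for the fractal phase. For the GOE, the limit law is established with the weight \eqref{W1}, but we have not reduced its generating functional to a finite-dimensional integral.

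\begin{thebibliography}{99}
\bibitem{RP} N. Rosenzweig and C. E. Porter, Phys. Rev. \textbf{120}, 1698 (1960).
\bibitem{Kravtsov} V. E. Kravtsov, I. M. Khaymovich, E. Cuevas and M. Amini, New J. Phys. \textbf{17}, 122002 (2015).
\bibitem{TO} K. Truong and A. Ossipov, EPL \textbf{116}, 37002 (2016); arXiv:1609.03467.
\bibitem{FVB} D. Facoetti, P. Vivo and G. Biroli, EPL \textbf{115}, 47003 (2016).
\bibitem{BS} E. Bogomolny and M. Sieber, Phys. Rev. E \textbf{98}, 032139 (2018).
\bibitem{SW} P. von Soosten and S. Warzel, Lett. Math. Phys. \textbf{109}, 905 (2019).
\bibitem{Benigni} L. Benigni, Ann. Inst. H. Poincar\'e Probab. Stat. \textbf{56}, 2822 (2020).
\bibitem{CEH} G. Cipolloni, L. Erd\H{o}s and J. Henheik, arXiv:2607.02446 (2026).
\bibitem{FSS} Y. V. Fyodorov, M. Shcherbina and T. Shcherbina, arXiv:2611.12858 (2026).
\bibitem{KS} H. Kunz and B. Shapiro, Phys. Rev. E \textbf{58}, 400 (1998).
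\bibitem{vBE} B. von Bahr and C.-G. Esseen, Ann. Math. Stat. \textbf{36}, 299 (1965).
\bibitem{Desrosiers} P. Desrosiers, Nucl. Phys. B \textbf{817}, 224 (2009).
\bibitem{KSou} H. Kunz and B. Souillard, Commun. Math. Phys. \textbf{78}, 201 (1980).
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process} (Cambridge University Press, 2017).
\bibitem{Perman} M. Perman, Stochastic Process. Appl. \textbf{46}, 267 (1993).
\bibitem{Pitman} J. Pitman, \emph{Poisson-Kingman partitions}, IMS Lecture Notes Monogr. Ser. \textbf{40}, 1 (2003).
\bibitem{Wegner} F. Wegner, Z. Phys. B \textbf{44}, 9 (1981).
\bibitem{ASW} M. Aizenman, M. Shamis and S. Warzel, Ann. Henri Poincar\'e \textbf{16}, 1969 (2015).
\bibitem{ME} A. D. Mirlin and F. Evers, Phys. Rev. B \textbf{62}, 7920 (2000).
\end{thebibliography}

\end{document}
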